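\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CR}{\mathrm{CR}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\SU}{\mathrm{SU}(2,1)}
\newcommand{\bd}{\partial\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spherical $\CR$ Dehn Surgeries along All Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical $\CR$ Dehn surgery theorems of Schwartz and Acosta produce
structures for slopes close to one particular slope. We extend Acosta's theorem
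to sums of many copies of a cusped manifold, with an estimate under which the
range of slopes grows with the number of copies. As a consequence, every Dehn
surgery on a connected sum of sufficiently many figure eight knots carries a
spherical $\CR$ structure. By branching along chains of $\C$-circles, we then
obtain one-cusped hyperbolic $3$-manifolds all of whose Dehn fillings, with at
most one exception, carry a spherical $\CR$ structure.
\end{abstract}

\section{Introduction}

By Thurston's Dehn surgery theorem \cite{Thu}, only finitely many fillings of a
one-cusped hyperbolic $3$-manifold fail to be hyperbolic. For spherical $\CR$
structures, which are modeled on the sphere $\bd$ with the group $\PU$, the known
analogues are local in the slope. Schwartz \cite{Sch} uniformizes the fillings
that correspond to suitable small deformations of a discrete group. Acosta
\cite{Aco16} weakens the hypotheses and obtains structures that are not asserted
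to be uniformizable. Later work gives explicit sequences of uniformizable
fillings, for instance of the Whitehead link complement \cite{Aco19} and of the
manifold $s782$ \cite{MX26}, and general discreteness criteria for the deformed
holonomy \cite{Wei}. To our knowledge, no cusped hyperbolic manifold was known to
have spherical $\CR$ structures on all but finitely many of its fillings.

The example to follow throughout is the connected sum $K_n$ of $n$ figure eight
knots. Our surgery theorem (Theorem \ref{thm:surgery}) is the elliptic case of
Acosta's theorem when $n=1$. For $K_n$ it gives all slopes larger than
$-3n+C\sqrt n$, where $C$ does not depend on $n$. For large $n$ this half-line
overlaps its mirror image, and we obtain the following.

\begin{thm}\label{thm:A}
There is $n_0$ such that, for $n\ge n_0$, every Dehn surgery on the knot $K_n$
admits a spherical $\CR$ structure.
\end{thm}

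The knot $K_n$ is not hyperbolic. However, all these structures come from one
compact family of structures on its exterior. We modify the whole family at once
along a fixed link, and reach a statement of the same form as Thurston's.

\begin{thm}\label{thm:B}
There are infinitely many one-cusped hyperbolic $3$-manifolds $M$ of finite
volume such that every Dehn filling of $M$, with at most one exception, admits a
spherical $\CR$ structure.
\end{thm}

Exceptions cannot be avoided for arbitrary $M$: the $0$-surgery on the figure
eight knot is a Sol manifold, and has no spherical $\CR$ structure by Goldman
\cite{Gol83}. We do not settle whether every cusped hyperbolic manifold, or even
the figure eight knot complement, has only finitely many exceptions. The
manifolds of Theorem \ref{thm:B} are triple branched covers of the exterior of
$K_n$. We make no claim about uniformizability, and we do not compute $n_0$.

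The deformation and gluing near a cusp follow Schwartz and Acosta, and gluing
several copies is in the spirit of the Klein--Maskit combination. Necklaces were
used in conformal geometry by Gromov, Lawson and Thurston \cite{GLT}. A closed
chain of six orthogonal complex reflections of order $3$ was studied by Granier
\cite{Gra}, and Ma and Xie \cite{MX} identified its orbifold at infinity. What we
need in addition is a chain that follows an arbitrary graph, and that is twisted
enough to be realized for both orientations of the ambient manifold.

Section \ref{sec:gen} fixes coordinates on $\bd$. Section \ref{sec:statements}
states the surgery theorem and a theorem on chains. In Section \ref{sec:DF} we
apply both to the Deraux--Falbel structure and deduce Theorems \ref{thm:A} and
\ref{thm:B}. The surgery theorem is proved in Section \ref{sec:proofsurgery}, and
the theorem on chains in Section \ref{sec:proofchains}.

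\section{Generalities on $\bd$ and its automorphisms}\label{sec:gen}

\subsection{Heisenberg coordinates}

We use the Hermitian form
$\langle Z,Z'\rangle=Z_1\bar Z'_3+Z_2\bar Z'_2+Z_3\bar Z'_1$. The points of $\bd$
other than $\infty=[1:0:0]$ are the points $[-\frac12(|\zeta|^2+it):\zeta:1]$,
written $(\zeta,t)\in\C\times\R$, with $\zeta=x+iy$. The contact form is
$\alpha=dt-2(x\,dy-y\,dx)$, and curves tangent to $\ker\alpha$ are called
\emph{horizontal}. A spherical $\CR$ structure is a $(\PU,\bd)$-structure. It
determines an orientation, that of $\alpha\wedge d\alpha$, which is opposite to
$dx\wedge dy\wedge dt$.

Heisenberg translations, rotations about the $t$-axis and the dilations
$(\zeta,t)\mapsto(\varepsilon\zeta,\varepsilon^2t)$ belong to $\PU$. The map
$(\zeta,t)\mapsto(\bar\zeta,-t)$ normalizes $\PU$, and we call it
\emph{conjugation}.

\subsection{Flows near a horizontal unipotent flow}

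Every horizontal unipotent element is conjugate to $U_0=\exp X_0$, where
\[X_0=\begin{pmatrix}0&-1&0\\0&0&1\\0&0&0\end{pmatrix}.\]
For $X\in\mathfrak{su}(2,1)$, the matrix $Y=iX^2-\frac13\tr(iX^2)\,\mathrm{Id}$
lies in $\mathfrak{su}(2,1)$ and commutes with $X$. Define
\[\Psi_X:\R^3\to\bd,\qquad \Psi_X(x,y,w)=\exp(xX+wY)\cdot(iy,0).\]
This map turns translations in $x$ and $w$ into elements of $\PU$. We have
$\Psi_{X_0}(x,y,w)=(x+iy,\,2xy+2w)$, which is a diffeomorphism onto
$\C\times\R$. By compactness and equivariance we get the following.

\begin{lemma}\label{lem:Psi}
Let $I$ be a compact interval. If $X$ is close enough to $X_0$, then $\Psi_X$ is
a local diffeomorphism on $\R\times I\times\R$.\qed
\end{lemma}

\subsection{Beads}\label{sec:beads}

For $c=(\zeta_c,t_c)$, set
\[\eta_c(\zeta,t)=|\zeta-\zeta_c|^2+i\big(t-t_c-2\Im(\zeta\bar\zeta_c)\big).\]
The $\C$-circle $C_c=\{\eta_c=1\}$ is the \emph{bead} with center $c$. The Cayley
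coordinates at $c$,
\[W=\frac{2\sqrt2\,(\zeta-\zeta_c)}{\eta_c+1},\qquad v=\frac{\eta_c-1}{\eta_c+1},\]
identify $\bd$ with the sphere $\frac12|W|^2+|v|^2=1$. The complex reflections
about $C_c=\{v=0\}$ are the maps $R_c(\varphi):(W,v)\mapsto(W,e^{i\varphi}v)$. If
$c$ is the origin, then for every $d$
\begin{equation}\label{eq:eta}
(1-v)\,\eta_d=1+v-\sqrt2\,W\bar\zeta_d+(|\zeta_d|^2-it_d)(1-v).
\end{equation}

We say that $c$ and $d$ are \emph{neighbors} if they are joined by a horizontal
segment whose projection to $\C$ has length $\sqrt2$. In that case we put
\[\Phi_{c,d}=\arg\frac{\eta_c-1}{\eta_c+\eta_d}\ \in\R/2\pi\Z .\]
For $c=(0,0)$ and $d=(\sqrt2,0)$, formula \eqref{eq:eta} gives $C_d=\{W=1\}$ and
\begin{equation}\label{eq:Phi}
\Phi_{c,d}=\arg v-\arg(2-W),\qquad \Phi_{d,c}=\arg\frac{1-W}{2-W}.
\end{equation}
So $R_c(\varphi)$ preserves $C_d$, commutes with $R_d$, adds $\varphi$ to
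$\Phi_{c,d}$, and leaves $\Phi_{d,c}$ invariant.

\section{Surgeries and chains}\label{sec:statements}

\subsection{Cusps and their marking}

Let $E$ be a compact $3$-manifold whose boundary is a torus. A spherical $\CR$
structure on the interior of $E$ has a \emph{horizontal cusp} if, for some $R$,
the end has a neighborhood isomorphic to
\[\Psi_{X_0}\big(\{y^2+w^2>R^2\}\big)/\langle U_0\rangle
\ \cong\ (\R/\Z)\times\{y^2+w^2>R^2\}.\]
Every $U_0$-horotube contains such a set, so this holds under the hypotheses of
Acosta's theorem when the peripheral holonomy is horizontal. Let $l$ be the class
of $\R/\Z$, and let $m$ be the class of a counterclockwise circle in the
$(y,w)$-plane. This is the marking of \cite[\S3.2.3]{Aco16}. The holonomy
$\rho_0$ satisfies $\rho_0(l)=U_0$ and $\rho_0(m)=1$.

\begin{defn}
Let $P_n$ be a planar disk with $n$ holes. The \emph{sum} $E^{(n)}$ is obtained
by gluing a copy of $E$ to each inner boundary torus of $(\R/\Z)\times P_n$, so
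that $l$ is the fiber $\R/\Z$ and $m$ is the counterclockwise boundary of the
hole. The outer torus is marked by the fiber $l$ and the counterclockwise outer
boundary $m$ of $P_n$.
\end{defn}

In particular $E^{(1)}=E$. We allow fillings along non-primitive classes. The
filling along $g$ times a primitive class is the orbifold obtained by filling
along that primitive class and giving the core the cone angle $2\pi/g$.

\subsection{A surgery theorem}

For integers $N,p\ge1$, put
\[\nu_0=\frac{2\pi(1-p)}{3N},\qquad \nu_1=\nu_0+\frac{2\pi p}{N},\qquad
\nu_2=\nu_0-\frac{2\pi}{N},\qquad u(N,p)=e^{i\nu_0}+e^{i\nu_1}+e^{i\nu_2}.\]
Note that $u(N,p)\to3$ when $p/N\to0$. Elements of $\PU$ close to $U_0$ are
always lifted to matrices of $\SU$ close to $U_0$.

\begin{thm}\label{thm:surgery}
Suppose that $E$ has a spherical $\CR$ structure with a horizontal cusp and
holonomy $\rho_0$. There are a constant $C$ and a neighborhood $\Omega$ of
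$\rho_0$, in the space of representations $\rho:\pi_1(E)\to\PU$ with $\rho(m)=1$,
such that the following holds for every $n\ge1$.
\begin{enumerate}
\item Each $\rho\in\Omega$ determines a spherical $\CR$ structure
$\mathcal S_n(\rho)$ on $E^{(n)}$, which depends continuously on $\rho$.
\item If $\tr\rho(l)=u(N,p)$ and $N\ge Cp\sqrt n$, then $\mathcal S_n(\rho)$
extends to the filling of $E^{(n)}$ along $Nl-pm$.
\end{enumerate}
\end{thm}

Continuity refers to the $\mathcal C^1$ topology on developing maps, on compact
sets. The important point is that $\Omega$ and $C$ do not depend on $n$.

\subsection{Chains}\label{sec:chains}

Let $Q$ be a compact oriented $3$-manifold, and let $\mathcal G$ be a bouquet of
two circles in its interior. Thicken $\mathcal G$ to an oriented surface $F$, made
of a disk and two bands. For $k$ a multiple of $4$ we define a link $L_k$ near
$\mathcal G$.

Give each band of $F$ an additional $k/4$ full left-handed twists, and call the
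result $F_k$. Subdivide each loop of $\mathcal G$ into $k$ edges. Around each of
the $2k-1$ vertices draw a disk in $F_k$, so that the disks at the two ends of an
edge overlap in a bigon and all other pairs are disjoint. Orient the boundary
circles by $F_k$, and resolve each bigon into a clasp of linking number $+1$. The
resulting link is $L_k$.

\begin{lemma}\label{lem:mirror}
Up to isotopy, $L_k$ does not depend on the orientation of $Q$.
\end{lemma}

\begin{proof}
Take positively oriented local coordinates in which the band lies in the first
two coordinate directions and runs along the first axis. Consider a clasp whose
left circle lies in the plane of the band and whose right circle lies in the
perpendicular plane through the axis. Turning the right circle by $+\pi/2$ about
the axis lays it flat with linking number $+1$. Turning it by $-\pi/2$ lays it
flat with linking number $-1$. So a positive clasp is a negative clasp followed by
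a right-handed half twist of the band.

Half twists slide along the chain, because a clasp is invariant under the half
turn about the axis. Hence $k$ positive clasps with $k/4$ left-handed twists are
isotopic to $k$ negative clasps with $k/4$ right-handed twists. The latter is the
definition of $L_k$ for the opposite orientation.
\end{proof}

\begin{thm}\label{thm:chains}
Suppose that the two loops of $\mathcal G$ are null-homotopic in $Q$. Consider a
continuous family of spherical $\CR$ structures on $Q$, with compact parameter
space. Its members may induce either orientation. For every large enough multiple
$k$ of $4$, each member can be modified, away from $\partial Q$, into a spherical
$\CR$ orbifold structure on $Q$ with singular locus $L_k$ and cone angles
$2\pi/3$.
\end{thm}

\section{The Deraux--Falbel structure and its sums}\label{sec:DF}

\subsection{Checking the hypotheses}

In this section $E$ is the exterior of the figure eight knot. We use the
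following published facts, collected in \cite[\S4]{Aco16}.
\begin{enumerate}
\item[(F1)] The Deraux--Falbel structure \cite{DF} on $E$ has a horizontal cusp
(see \cite{Der} and \cite[\S4.2]{Aco16}). Its marking is $l=\mu$ and
$m=3\mu-\lambda$, where $\mu$ is a meridian of the knot and $\lambda$ is a
suitably oriented longitude \cite[\S4.1]{Aco16}.
\item[(F2)] There is a continuous family of representations $\rho^u$, defined for
$u\in\C$ near $3$, with $\rho^3=\rho_0$, $\rho^u(m)=1$ and $\tr\rho^u(\mu)=u$
(\cite[\S5]{FGKRT} and \cite[\S4.3]{Aco16}).
\end{enumerate}
Fix a closed disk $\mathcal D$ centered at $3$ such that $\rho^u\in\Omega$ for
$u\in\mathcal D$. Increase the constant $C$ of Theorem \ref{thm:surgery} so that
$u(N,p)\in\mathcal D$ whenever $N\ge Cp$.

\subsection{Connected sums: proof of Theorem \ref{thm:A}}

Gluing knot exteriors to $(\R/\Z)\times P_n$, with their meridians along the
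fiber, gives the exterior of their connected sum. The figure eight knot is
invertible and amphichiral, so $E^{(n)}$ is the exterior of $K_n$, with meridian
$\mu=l$. In $H_1(E^{(n)})$ the outer curve $m$ is the sum of the $n$ inner curves
$m$, and each of these equals $3\mu$. So $\lambda=3n\mu-m$ is a longitude of
$K_n$, and
\begin{equation}\label{eq:slope}
Nl-pm=(N-3np)\,\mu+p\,\lambda .
\end{equation}
This class has slope $N/p-3n$. Theorem \ref{thm:surgery} therefore applies to
every slope at least $-3n+C\sqrt n$.

Let $n\ge n_0:=C^2/9$, so that $3n\ge C\sqrt n$. Given integers $a\ge0$ and
$b\ge1$, take $p=b$ and $N=a+3nb$. We conclude:
\begin{equation}\label{eq:all}
\text{for some $u\in\mathcal D$, the structure $\mathcal S_n(\rho^u)$ extends to
the filling along $a\mu+b\lambda$.}
\end{equation}
The knot $K_n$ is amphichiral, so $E^{(n)}$ has a diffeomorphism $h$ with
$h(\mu)=-\mu$ and $h(\lambda)=\lambda$. The structures $h^*\mathcal S_n(\rho^u)$
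take care of $a<0$. The only remaining surgery is $S^3$. This proves Theorem
\ref{thm:A}.\qed

\begin{rem}
For $n=1$ we get all surgeries on the figure eight knot whose slope is large in
absolute value. In \cite{Aco16} the resulting slopes are stated to be $-3+p/N$
rather than $-3+N/p$. The two integers are interchanged there in the change of
basis \eqref{eq:slope}. Indeed, the curve of slope $-3+p/N$ has holonomy
$\rho(\mu)^p$, which is not trivial, since $\rho(\mu)$ has order $N>p$. We do not
use that statement. The formula $N/p-3$ agrees with the integral surgeries $N-3$
on the Whitehead link obtained in \cite{Aco19}.
\end{rem}

\subsection{Hyperbolic examples: proof of Theorem \ref{thm:B}}

Fix $n\ge n_0$ and let $Q=E^{(n)}\subset S^3$. Call a compact $3$-manifold
\emph{simple} if it is irreducible, boundary-irreducible, and has no essential
annulus or torus.

\paragraph{The graph.} By a theorem of Myers \cite[Theorem 1.1]{Mye}, a proper
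$1$-manifold in a compact connected orientable $3$-manifold, which meets each
boundary sphere at least twice, is homotopic relative to its boundary to one with
simple exterior. Apply this to two trivial arcs in the complement of a ball in
$Q$, and cone off their ends in the ball. We get a bouquet $\mathcal G$ of two
null-homotopic loops whose regular neighborhood $H$ has simple exterior. Choose
$F$ as in Section \ref{sec:chains}.

Apply Theorem \ref{thm:chains} to the compact family formed by the structures
$\mathcal S_n(\rho^u)$ and $h^*\mathcal S_n(\rho^u)$, for $u\in\mathcal D$. Fix a
large $k$, and let $\mathcal O$ be the orbifold $Q$ with cone angles $2\pi/3$
along $L_k$. The modification takes place away from $\partial Q$. So
\eqref{eq:all} and its mirror image show:
\begin{equation}\label{eq:allO}
\text{for all integers $a$ and $b\neq0$, the filling of $\mathcal O$ along
$a\mu+b\lambda$ is spherical $\CR$.}
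\end{equation}

\paragraph{The orbifold $\mathcal O$ is hyperbolic.} We use a theorem of Adams
and Chen \cite{AC}. Let a link have a connected, reduced, alternating diagram,
with at least one crossing, on a compact orientable surface $F'$ with boundary,
other than a disk. Suppose that:
\begin{enumerate}
\item[(i)] a disk in $F'$ whose boundary meets the diagram twice contains no
crossing;
\item[(ii)] every complementary region is a disk or an annulus;
\item[(iii)] every edge borders at least one disk region;
\item[(iv)] there is no simple closed curve that meets the diagram exactly in a
nonempty set of crossings, passing at each of them between two opposite annular
regions.
\end{enumerate}
Then the exterior of the link in $F'\times[0,1]$ is hyperbolic with totally
geodesic higher genus boundary. In particular it is simple.

The diagram of $L_k$ on $F_k$ is connected and alternating. Its regions are disks
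and collars of the boundary. Each edge borders a disk, and exactly one of the four
regions at a crossing is a collar. This gives (ii), (iii) and (iv). In the
universal cover of $F_k$, the four regions at a crossing are distinct, and two
regions share at most one edge. So the diagram is reduced and satisfies (i). Thus
the exterior of $L_k$ in $H=F_k\times[0,1]$ is simple.

Two simple manifolds glued along a boundary component of genus $2$ form a simple
manifold, by the usual innermost disk argument. So the exterior of $L_k$ in $Q$ is
simple, and it is hyperbolic by Thurston's theorem for Haken manifolds.

A closed surface in $Q\subset S^3$ meets $L_k$ in an even number of points. So an
orientable closed $2$-suborbifold of $\mathcal O$ with $\chi\ge0$ is a sphere, a
sphere with two cone points, or a torus. These give spheres, annuli and tori in
the exterior of $L_k$, none of which is essential. Hence $\mathcal O$ is
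irreducible and atoroidal, and its boundary is incompressible. By the orbifold
theorem \cite{BLP}, it is hyperbolic or Seifert fibered. In the second case the
singular circles, having order $3$, would be fibers, and the exterior of $L_k$
would be Seifert fibered. So $\mathcal O$ is hyperbolic.

\paragraph{The manifold.} Let $M\to Q$ be the cyclic triple cover branched along
$L_k$ that is defined by sending $\mu$ and the meridians of $L_k$ to $1\in\Z/3$.
It is a manifold cover of $\mathcal O$, so its interior is hyperbolic of finite
volume. Each component of $L_k$ bounds a disk in $Q$, so $\lambda$ is sent to $0$.
Therefore $\partial M$ is a single torus, and $H_1(\partial M)$ is the sublattice
generated by $3\mu$ and $\lambda$.

The filling of $M$ along a primitive element $3a\mu+b\lambda$ of this sublattice
is an orbifold cover of the filling of $\mathcal O$ along $3a\mu+b\lambda$. By
\eqref{eq:allO} it is spherical $\CR$ if $b\ne0$. This leaves out one slope.

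Finally, the deck group fixes $2k-1$ circles. By the Smith inequality, the total
mod $3$ Betti number of $M$ is at least $2(2k-1)$. So we obtain infinitely many
manifolds as $k$ grows.\qed

\section{Proof of Theorem \ref{thm:surgery}}\label{sec:proofsurgery}

Choose $R\geq3$ such that the cusp contains $\{y^2+w^2>(R-2)^2\}$. Identify $E$
with the compact manifold obtained by removing $\{y^2+w^2>R^2\}$. For $\rho$ near
$\rho_0$ with $\rho(m)=1$, put $U=\rho(l)$ and $X=\log U$, so that $X$ is near
$X_0$. Take $\Omega$ small enough for Lemma \ref{lem:Psi} to apply with
$I=[-2R,2R]$. We will shrink $\Omega$ finitely many times, independently of $n$.

\subsection{Deforming the structure}

By the Ehresmann--Thurston principle \cite{Thu,BG}, every $\rho$ near $\rho_0$ is
the holonomy of a structure on a fixed compact neighborhood of $E$, with a
developing map $\Dev_\rho$ that depends continuously on $\rho$. Near $\partial E$,
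the maps $\Dev_\rho$ and $\Psi_X$ are equivariant for the same peripheral
holonomy, and both are $\mathcal C^1$-close to $\Psi_{X_0}$. So they differ by an
embedding of a collar of $\partial E$ that is $\mathcal C^1$-close to the
inclusion. We extend this embedding over $E$ with a cut-off function and pull back
the structure. We may thus assume that $\Dev_\rho=\Psi_X$ near $\partial E$.

In the $(y,w)$-plane consider the rectangle
\[\Delta=[-2R,2R]\times[-2R,\,4Rn-2R].\]
Let $P_n$ be $\Delta$ minus the open disks of radius $R$ centered at the points
$(0,4Rj)$, for $0\le j<n$. The map $\Psi_X$ defines a structure on
$(\R/\Z)\times\Delta$. Translation by $4Rj$ in $w$ is induced by
$\exp(4RjY)\in\PU$. So we can replace the solid torus over the $j$-th disk by a
copy of $E$. This defines $\mathcal S_n(\rho)$ and proves the first part.

\subsection{The angles of rotation}

Assume now that $\tr U=u(N,p)$, with $N\ge Cp\sqrt n$ and $C$ large. Put
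$\theta_1=2\pi p/N$ and $\theta_2=2\pi/N$. The trace of an element of $\SU$
determines its characteristic polynomial. So $X$ has the distinct eigenvalues
$i\nu_2,i\nu_0,i\nu_1$, with $\nu_2<\nu_0<\nu_1$, and it is diagonal in a suitable
ball model.

Let $\beta_1,\beta_2$ be the angular speeds of its flow in the coordinates
$z_1,z_2$ of this model. On null vectors $Z$, the quantity
$\Im\langle XZ,Z\rangle$ has the sign of $\beta_1|z_1|^2+\beta_2|z_2|^2$. For $X_0$
it has the sign of $-y$. So, for $\Omega$ small, it is positive at $(-i,0)$ and
negative at $(i,0)$. Hence $\beta_1\beta_2<0$, which means that the middle
eigenvalue $i\nu_0$ belongs to the negative eigenvector. We can order the
coordinates so that
\[\exp(xX)\cdot(z_1,z_2)=(e^{i\theta_1x}z_1,\,e^{-i\theta_2x}z_2).\]

This flow has period $N$, and $\R/N\Z$ acts freely off the circle
$\Gamma=\{z_2=0\}$. The orbit space of $S^3\setminus\Gamma$ is the open unit disk,
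with coordinate
\[q=z_1\,(z_2/|z_2|)^p.\]
Up to a common constant, the eigenvalues of $Y$ are $-i\nu_j^2$. So the flow of
$Y$ preserves $|q|$ and turns $q$ at the speed
\begin{equation}\label{eq:speed}
-(\nu_1^2-\nu_0^2)-p(\nu_2^2-\nu_0^2)
=-\theta_1(\nu_1+\nu_0)+\theta_1(\nu_2+\nu_0)=-\theta_1(\theta_1+\theta_2).
\end{equation}
This speed is \emph{quadratic} in $\theta_1$, which is the reason why there is
room for many copies of $E$.

\subsection{Filling}

Since $\Psi_X$ is a local diffeomorphism, the segment $\{(iy,0):|y|\le2R\}$ avoids
the circles $z_1=0$ and $z_2=0$, and is transverse to the tori
$|z_1|=\text{const}$. So $|q|$ is strictly monotone along it. It decreases with
$y$, by the signs found at $(\mp i,0)$. By \eqref{eq:speed}, as $w$ runs over an
interval of length $4Rn$, the argument of $q$ decreases by
\[4Rn\,\theta_1(\theta_1+\theta_2)\le 32\pi^2Rn\,p^2/N^2\le 32\pi^2R/C^2 .\]
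This is less than $2\pi$ if $C^2>16\pi R$. Then $q\circ\Psi_X$ embeds $\Delta$ in
the unit disk, preserving the orientation. Hence $\Psi_X$ embeds
$(\R/\Z)\times\Delta$ in the spherical $\CR$ orbifold $S^3/\langle U\rangle$.

The complement of $\Gamma/\langle U\rangle$ in this orbifold is the product of
$\R/\Z$ and the open disk. So the complement of $(\R/\Z)\times\Delta$ is a solid
torus with core $\Gamma/\langle U\rangle$, and the cone angle along the core is
$2\pi/\gcd(N,p)$. Gluing this solid torus to $E^{(n)}$ extends
$\mathcal S_n(\rho)$.

It remains to find the slope. Follow a meridian of $\Gamma$ in $S^3$, along which
$z_1$ is constant and $\arg z_2$ decreases by $2\pi$. The flow parameter increases
by $N$, and $q$ makes $p$ clockwise turns. So the class of this meridian is
$Nl-pm$.\qed

\section{Proof of Theorem \ref{thm:chains}}\label{sec:proofchains}

We place beads at the vertices of a horizontal polygon, and remove a wedge of
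angle $4\pi/3$ along each bead. Beads that follow a smooth horizontal curve would
form a chain with too little left-handed twisting. We correct this by inserting a
tight coil, and the estimates below show that the wedges still fit.

\subsection{Lenses}

For neighbors $c$ and $d$, the \emph{lens} of $c$ \emph{based at} $d$ is the
compact set
\[A(c,d)=C_c\cup\{|\Phi_{c,d}|\ge\pi/3\}\subset\C\times\R,\]
where angles are taken in $[-\pi,\pi]$. A complex number $f$ is zero or satisfies
$|\arg f|\ge\pi/3$ exactly when $\Re(e^{i\delta}f)\le0$ for one of
$\delta=\pm\pi/6$.

\begin{lemma}\label{lem:size}
Let $c=(0,0)$ and $d=(\sqrt2,0)$. On $A(c,d)$ we have:
\begin{enumerate}
\item[(a)] $|\zeta|<1.55$;
\item[(b)] $\sqrt3\,|\zeta|^2+|t|<6$;
\item[(c)] $-7/3\le t-\sqrt2\,(x+y)<3.55$;
\item[(d)] $t-\sqrt2\,(x+3y)>-6.2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=\eta_c-1=|\zeta|^2-1+it$ and $D=1-\zeta/\sqrt2$. Then
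$\eta_c+\eta_d=2(B+2D)$. With $\tau=\tan\delta=\pm1/\sqrt3$, the condition
$\Re\big(e^{i\delta}B\,\overline{(B+2D)}\big)\le0$ becomes
\begin{equation}\label{eq:disc}
|B+(1-i\tau)D|\le\tfrac{2}{\sqrt3}|D|=\sqrt{2/3}\;|\zeta-\sqrt2| .
\end{equation}
We will use that $2|\zeta-\sqrt2|\le|\zeta-\sqrt2|^2/r+r$ for all $r>0$.

Taking the real part in \eqref{eq:disc}, with $r=\sqrt3$, gives
\[\Big(1-\frac{\sqrt2}{6}\Big)|\zeta|^2\le
\Big(\frac1{\sqrt2}-\frac23\Big)x+\frac{\tau y}{\sqrt2}+\frac{5\sqrt2}{6}
\le0.411\,|\zeta|+1.179 .\]
This implies (a).

Multiplying by $\gamma-i$, for $\gamma$ real, before taking the real part gives
\begin{equation}\label{eq:parab}
t\le\tau-\gamma|\zeta|^2+\frac{(\gamma-\tau)x+(1+\gamma\tau)y}{\sqrt2}
+\sqrt{\frac{1+\gamma^2}{6}}\,\Big(\frac{|\zeta-\sqrt2|^2}{r}+r\Big).
\end{equation}
For the values of $(\gamma,r)$ below, the right side is a concave quadratic
function of $\zeta$. Completing the square gives the following bounds.
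\[\begin{array}{c|c|c|c}
\text{function}&(\gamma,r)&\tau=1/\sqrt3&\tau=-1/\sqrt3\\ \hline
t+\sqrt2(x-y)&(1,\,2/\sqrt3)&7/3&7/3\\
t-\sqrt2(x+y)&(1,\,4/\sqrt3)&3.548&2.01\\
t+\sqrt3|\zeta|^2&(3,\,2)&5.96&3.61\\
t+\sqrt2(x-3y)&(3,\,2)&5.20&6.18
\end{array}\]
In the second line the exact value is $25/9+4\tau/3$. In the last two lines the
right side of \eqref{eq:parab} is, to three decimals,
$4.450-2.355|\zeta|^2-0.113x+1.932y$ for $\tau>0$, and
$3.296-2.355|\zeta|^2+0.704x-0.518y$ for $\tau<0$. The lens is invariant under
conjugation, so (b), (c) and (d) follow.
\end{proof}

\begin{lemma}\label{lem:far}
Write $\eta_c(c')=a+ib$. If $a\ge10$, or if $|b|+a/\sqrt3\ge12$, then any lens of
$c$ is disjoint from any lens of $c'$.
\end{lemma}

\begin{proof}
The first case follows from Lemma \ref{lem:size}(a), since $3.1^2<10$. For the
second, consider a point whose projection to $\C$ is at distance $r$ from the
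midpoint of $\zeta_c$ and $\zeta_{c'}$. There we have
\[\Re\eta_c+\Re\eta_{c'}=2r^2+a/2,\qquad
|\Im\eta_c-\Im\eta_{c'}|\ge|b|-2r\sqrt a .\]
If the point were in both lenses, Lemma \ref{lem:size}(b) would give
\[12>\sqrt3\,(2r^2+a/2)+|b|-2r\sqrt a\ \ge\ |b|+a/\sqrt3 .\qedhere\]
\end{proof}

Two beads with a common neighbor $c$ are too close for Lemma \ref{lem:far}. We
compare their \emph{shadows}, that is, the images of their lenses under the
coordinate $W=W_1+iW_2$ at $c$.

\begin{lemma}\label{lem:shadow}
Let $c=(0,0)$ and $d=(\sqrt2,0)$. Let $d'$ be the neighbor of $d$ with
$\zeta_{d'}=\sqrt2(1+\bar\omega)$, where $|\omega|=1$. The shadow of $A(d,d')$ is
contained in:
\begin{enumerate}
\item[(a)] the union $S$ of the two disks of radius $1/\sqrt3$ centered at
$\frac32\pm\frac{i}{2\sqrt3}$, if $\omega=-1$, that is, if $d'=c$;
\item[(b)] $\{W_1>0\}$, if $\omega=1$;
\item[(c)] $\{W_1>-0.6,\ W_2<0.8\}$, if $\omega=-i$.
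\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:Phi}, since $S$ is the set from which the segment
$[1,2]$ is seen under an angle at least $\pi/3$. In general
$t_{d'}=4\Im\bar\omega$, and \eqref{eq:eta} gives
\[\frac{\eta_d-1}{\eta_d+\eta_{d'}}
=\frac{1-W}{(2+\omega)(2-W)-2(1+\omega)v}.\]
We have $(1-W)(2-\bar W)=\kappa-iW_2$, where $\kappa=|W|^2-3W_1+2$. Moreover
\[2|v|\,|1-W|\le\frac{2|v|^2+|1-W|^2}{\sqrt2}=\frac{3-2W_1}{\sqrt2}.\]
So a point of the shadow satisfies, for one of $\delta=\pm\pi/6$,
\begin{equation}\label{eq:shadow}
\Re\big(e^{i\delta}(2+\bar\omega)(\kappa-iW_2)\big)
\le\frac{|1+\omega|}{\sqrt2}\,(3-2W_1).
\end{equation}
If $\omega=1$ and $W_1\le0$, the left side minus the right side is at least
$\frac{3\sqrt3}{2}W_2^2-\frac32|W_2|+3\sqrt3-3\sqrt2$, which is positive. This
proves (b). If $\omega=-i$, the two inequalities \eqref{eq:shadow} read
\[\big(\sqrt3\mp\tfrac12\big)\kappa+\big(\tfrac{\sqrt3}2\pm1\big)W_2\le3-2W_1 .\]
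To three decimals, they define the disks with centers $0.688-0.757i$ and
$1.052+0.030i$, and radii $1.217$ and $0.672$. This proves (c).
\end{proof}

Note that $S\subset\{W_1>0.9\}$, and that $S$ is disjoint from $-S$ and $\pm iS$.
In case (c), the shadow is disjoint from $-S$ and $iS$. These are the two
directions in which the path $d',d,c$ can continue either straight on, or with a
second right angle turn in the same sense. The case $\omega=i$ is symmetric.

\subsection{Three configurations}

A \emph{polygon} will mean a graph in $\C\times\R$ whose edges are horizontal
segments joining neighbors. We orient each edge, from a \emph{parent} to a
\emph{child}. To each vertex $c$ we attach an angle function $\Phi_c$ and a lens
$A_c=C_c\cup\{|\Phi_c|\ge\pi/3\}$, as follows.
\begin{itemize}
\item If $c$ has one parent $d$, then $\Phi_c=\Phi_{c,d}$.
\item If $c$ has no parent, then $\Phi_c=\Phi_{c,d}$ for some adjacent vertex
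$d$.
\item A vertex with two parents is called a \emph{sink}. Sinks will only occur in
the middle of long straight parts. Normalize so that $c=(0,0)$ and the parents are
$d_\pm=(\pm\sqrt2,0)$. By Lemma \ref{lem:shadow}(b), the shadows of $A_{d_+}$ and
$A_{d_-}$ lie in opposite open half planes. Put $\Phi_c=\arg v-\sigma(W)$, where
$\sigma$ is a smooth convex combination of $\arg(2-W)$ and $\arg(2+W)$, equal to
$\arg(2\mp W)$ near the shadow of $A_{d_\pm}$.
\end{itemize}
Since $|\arg(2\pm W)|\le\pi/4$, the lens of a sink is contained in
$A(c,d_+)\cup A(c,d_-)$. In all cases $R_c(\varphi)$ adds $\varphi$ to $\Phi_c$,
and
\begin{equation}\label{eq:parent}
\text{if $c$ is a parent of $d$, then $\Phi_d=\Phi_{d,c}$ on a neighborhood of
$A_c$.}
\end{equation}

We use three configurations.
\begin{enumerate}
\item A \emph{line} is either a straight polygon with one sink, or a consistently
oriented polygon whose edges all have nearly the same direction in $\C$.
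\item The \emph{cross} consists of four straight rays leaving a vertex at right
angles, oriented outwards.
\item A \emph{coil} has vertices $c_0,\dots,c_{N+1}$, and its projection to $\C$
turns left by an angle $\theta$ at each of $c_1,\dots,c_N$, where
$N\theta\in2\pi\Z$. Its first and last edges are prolonged by straight rays. All
edges are oriented away from the middle vertex $c_{\lfloor N/2\rfloor}$, whose
lens is based at the preceding vertex.
\end{enumerate}

\begin{lemma}\label{lem:disjoint}
The lenses of distinct non-adjacent vertices are disjoint in the cross, in a line
whose directions are close enough to each other, and in a coil with $N$ large and
$\theta$ close enough to $\pi/2$.
\end{lemma}

\begin{proof}
We first take straight lines and $\theta=\pi/2$.

\emph{Vertices at distance two.} Let $c$ be their common neighbor. In a line,
parts (a) and (b) of Lemma \ref{lem:shadow} put their shadows in opposite half
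planes. This includes both lenses that cover the lens of a sink. In the cross and
the coil, one of the two lenses is based at $c$, so its shadow lies in a rotated
copy of $S$. If the other lens is also based at $c$, use part (a). Otherwise it is
some $A(d,d')$. By our choice of orientations, the polygon is then straight at
$c$, or it turns in the same sense at $d$ and at $c$. Parts (b) and (c) apply.

\emph{Vertices at distance at least three.} In a line and in the cross, we have
$a\ge10$ in Lemma \ref{lem:far}. For the coil, normalize so that the vertices
$c_0,\dots,c_{N+1}$ are the points $p_j=(i^j,2j)$, for $-N-1\le j\le0$.

Let $(x+iy,s)$ be the coordinates of Lemma \ref{lem:size} for the lens
$A(p_j,p_{j-1})$. Then $t=2j+s-\sqrt2(x+y)$. So on this lens
\[-7/3\le t-2j<3.55 .\]
By conjugation, $-3.55<t-2j\le7/3$ on $A(p_j,p_{j+1})$. Lenses of the second kind
occur only below those of the first kind. Since $7/3+3.55<6$, the coordinate $t$
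separates the lenses of $p_j$ and $p_{j'}$ whenever $|j-j'|\ge3$.

The upper ray has vertices $d_r=(1+r(1+i),\,2r)$, for $r\ge1$. A pair $(d_r,p_j)$
at distance at least three has $a\ge10$, except possibly in the following cases.
\begin{itemize}
\item $r=1$ and $j=-3$. Then $(a,|b|)=(4,12)$, and Lemma \ref{lem:far} applies.
\item $r=2$ and $j=-4,-8,\dots$ Then $a=8$ and $|b|\ge8$, and Lemma \ref{lem:far}
applies.
\item $r=1$ and $j\le-4$. In the coordinates of Lemma \ref{lem:size} for
$A(d_1,p_0)$ we have $t=2+s-\sqrt2(x+3y)>-4.2$. On the lens of $p_j$ we have
$t<-8+3.55$.
\end{itemize}
The lower ray is symmetric. A vertex of the upper ray and a vertex of the lower
ray have $a\ge10$, or have $|b|$ of the order of $2N$.

\emph{Perturbation.} Disjointness of two compact sets is an open condition, so we
need only see that finitely many conditions are involved. For a line, this is
clear from Lemma \ref{lem:size}(a). For a coil with $\theta$ near $\pi/2$, the
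vertices $c_j$ form a piece of an orbit of a screw motion about the $t$-axis. So
the pairs at distance two fall into finitely many congruence classes, and the
separation by $t$ is a single strict inequality. Among the pairs that involve a
vertex of a ray, all but a bounded number satisfy Lemma \ref{lem:far} or lie on
the same straight ray.
\end{proof}

\subsection{Removing the wedges}

\begin{lemma}\label{lem:wedges}
Let $H$ be a $3$-manifold with the structure induced by an immersion
$\Dev:H\to\C\times\R$. Suppose that a finite polygon without triangles lifts to
the interior of $H$, together with its lenses. Suppose that the lifted lenses of
non-adjacent vertices are disjoint, and that \eqref{eq:parent} holds. Then $H$
has a spherical $\CR$ orbifold structure with cone angles $2\pi/3$ along the
lifted beads, which agrees with the given structure away from a small neighborhood
of the lenses.
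\end{lemma}

\begin{proof}
We omit $\Dev$ from the notation. Let
$A_c^+=C_c\cup\{|\Phi_c|\ge\pi/3-\delta\}$. For $\delta>0$ small, choose
neighborhoods $V_c$ of the $A_c^+$ that are disjoint for non-adjacent vertices,
and such that $\Phi_d=\Phi_{d,c}$ on $V_c$ whenever $c$ is a parent of $d$.

Let $f$ be an increasing diffeomorphism of $\R$ that is the identity on
$[-\pi/3+\delta,\pi/3-\delta]$ and satisfies $f(\varphi+2\pi)=f(\varphi)+2\pi/3$.
Put $r_c=R_c(2\pi/3)$, and define
\[g_c(z)=R_c\big(f(\Phi_c(z))-\Phi_c(z)\big)\cdot z,\qquad
g_c|_{C_c}=\mathrm{id}.\]
Changing the real lift of $\Phi_c(z)$ changes $g_c(z)$ by a power of $r_c$. So
$g_c$ is a homeomorphism $\bd\to\bd/\langle r_c\rangle$. Outside $A_c^+$ it is the
quotient map.

If $c$ is a parent of $d$, define $g_{d,c}$ in the same way as $g_d$, using
$\Phi_{d,c}$. It commutes with $R_c$, by Section \ref{sec:beads}. So
$g_{d,c}\circ g_c$ is a homeomorphism $\bd\to\bd/\langle r_c,r_d\rangle$, and it
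sends $C_c\cup C_d$ to the singular locus.

We take three kinds of orbifold charts:
\begin{itemize}
\item the identity, outside all the sets $A^+_c$;
\item $g_c$, on $V_c$ minus the sets $A_d^+$ with $d\ne c$;
\item $g_{d,c}\circ g_c$, on $V_c\cap V_d$, when $c$ is a parent of $d$.
\end{itemize}
They cover $H$, and no point lies in three of the sets $V_c$. Consider a chart of
the third kind. Outside $A_c^+$, the map $g_c$ is trivial, and the chart reduces
to $g_{d,c}=g_d$. Outside $A_d^+$ we have $|\Phi_{d,c}|<\pi/3-\delta$. Since $g_c$
preserves $\Phi_{d,c}$, the chart reduces there to $g_c$. So on overlaps the local
branches of two charts differ by elements of $\langle r_c,r_d\rangle\subset\PU$.
\end{proof}

\subsection{Constructing the chain}

Fix one structure of the family. By Lemma \ref{lem:mirror}, we may assume that it
induces the given orientation of $Q$.

\paragraph{The graph.} The loops of $\mathcal G$ are null-homotopic, so the
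developing map is single-valued on a regular neighborhood $H$ of $\mathcal G$.
After an isotopy of $F$, a change of developing map, and shrinking $H$, we may
assume the following.
\begin{itemize}
\item $\Dev(H)\subset\C\times\R$, and the two loops are horizontal.
\item Near its vertex, $\mathcal G$ consists of four straight segments at right
angles, and $F$ is tangent to the contact plane at the vertex.
\item Each loop contains three further disjoint straight segments.
\end{itemize}
This uses only the standard fact that arcs can be $\mathcal C^0$-approximated by
horizontal arcs. Along a loop, the contact framing differs from the framing of $F$
by an integer number $j$ of right-handed twists.

\paragraph{The polygon.} Let $\varepsilon=k^{-2/3}$. From now on, beads, lenses
and polygons are rescaled by the dilation of factor $\varepsilon$. We treat the
two loops separately. Let $\gamma$ be the projection of a loop to $\C$. It is a
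closed curve of some length $\Lambda$, and its signed area is $0$. Put
\[k'=\Big\lfloor\frac{\Lambda}{\sqrt2\,\varepsilon}\Big\rfloor,\qquad N=k-k',\qquad
T=\frac k4+j,\qquad\theta=\frac{2\pi T}{N}.\]
Since $k'=O(k^{2/3})$, we have $\theta\to\pi/2$ as $k\to\infty$. A plane polygon
with $N$ edges that turns by $\theta$ at each vertex is closed. Its horizontal
lift rises by $O(N\varepsilon^2)=O(k^{-1/3})$.

Choose a family $\gamma_e$ of perturbations of $\gamma$, with $e$ near $0$ in
$\R^2$, supported away from the straight segments, such that
$e\mapsto(\text{length},\text{signed area})$ is a local diffeomorphism at $0$.
This is possible on any arc of non-constant curvature.

Starting from the vertex of $\mathcal G$, inscribe $k'$ successive chords of
length $\sqrt2\,\varepsilon$ in $\gamma_e$, prolonged along its last segment.
Insert the closed $N$-gon at a vertex of the middle straight segment, with its
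first edge along that segment. Then lift horizontally. Two numbers measure the
failure of this polygon to close up: the signed distance from its last vertex to
the end of $\gamma_e$, and the difference of the $t$-coordinates. They are
continuous in $e$. As $k\to\infty$ they converge uniformly to
$\Lambda-\text{length}(\gamma_e)$ and to a fixed nonzero multiple of the signed
area of $\gamma_e$. By a degree argument, both vanish at some $e_k$, with
$e_k\to0$.

We obtain a closed horizontal polygon with exactly $k$ edges, which contains a
coil of $T$ turns. The two polygons converge uniformly to the loops of
$\mathcal G$, so they lift to $H$. Place a sink in each of the remaining straight
segments. Orient the edges away from the vertex of $\mathcal G$ and away from the
middles of the coils, towards the sinks.

For large $k$, the lenses have small diameter and lift to $H$. Two vertices that
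are close in $H$ lie in a common line, cross or coil. So Lemma \ref{lem:disjoint}
shows that the lenses of non-adjacent vertices are disjoint in $H$. Lemma
\ref{lem:wedges} then gives the orbifold structure.

\paragraph{The link.} Before rescaling, the bead $C_c$ bounds the flat disk
$\{\Im\eta_c=0,\ \Re\eta_c\le1\}$. This disk lies in $A_c$, because $\arg v=\pi$
on its interior. So the disks of non-adjacent vertices are disjoint. The disks of
adjacent vertices meet only in a segment of their common edge. We can therefore
shrink each disk, within itself, to a thin neighborhood of its radii along the
polygon.

All the disks are graphs over the $\zeta$-plane. So the beads form a chain along
the polygon, with the framing given by $\partial/\partial t$, which is the contact
framing. It remains to check two signs. We first compute them for the orientation
$dx\wedge dy\wedge dt$, with all beads oriented counterclockwise.
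\begin{itemize}
\item The bead with center $(\sqrt2,0)$ lies in the plane $t=2\sqrt2\,y$. It
crosses the disk of the bead with center $(0,0)$ at $\zeta=\sqrt2-1$, going down.
So each clasp has linking number $-1$.
\item The coil rises while turning counterclockwise. It is unknotted, and it
contributes $T$ positive curls to the diagram.
\end{itemize}
The orientation of $Q$ is the opposite one. So the clasps are positive, and along
each loop the framing differs from that of $F$ by $j-T=-k/4$ twists. The link is
$L_k$.

\paragraph{Uniformity.} For all parameters near the given one, the developing maps
are $\mathcal C^1$-close on $H$. The corresponding structures on a smaller
neighborhood of $\mathcal G$ are then identified with the given one by small
isotopies. So one lower bound on $k$ works on a neighborhood of each parameter.
The parameter space is compact, and Theorem \ref{thm:chains} follows.\qed

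\end{document}
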